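# Fan valuations and Whitney numbers by counting pivots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backman, Manecke and Sanyal showed that a rotation-invariant valuation on fans restricts, on hyperplane arrangements, to a combination of Whitney numbers. Conversely, every deletion–restriction invariant extends to a fan valuation. We give a short elementary proof, valid for every abelian group of values. Spherical intrinsic volumes are replaced by one integer attached to a cone: the number of positions in which a vector of the cone can have a positive leading entry. We also determine exactly when the extension can be chosen rotation-invariant.

## 1. The theorem

### Definitions

Cones are polyhedral cones in $\mathbb R^d$, and hyperplanes are linear. Following [BMS], a *fan* $\mathcal N$ is a finite set of cones with the same linear span, any two of which meet in a common face. Put

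$$\mathcal N\cap S=\{C\cap S:\ C\in\mathcal N,\ \operatorname{relint}(C)\cap S\ne\varnothing\}.$$

Let $G$ be an abelian group. A *fan valuation* is a map $\varphi$ from fans to $G$ with $\varphi(\varnothing)=0$ and

$$\varphi(\mathcal N)+\varphi(\mathcal N\cap H)=\varphi(\mathcal N\cap H^+)+\varphi(\mathcal N\cap H^-)\tag{V}$$

for every hyperplane $H$ of the span of $\mathcal N$, with closed halfspaces $H^\pm$. It is *rotation-invariant* if $\varphi(\rho\mathcal N)=\varphi(\mathcal N)$ for all $\rho\in SO(d)$.

An *arrangement* $\mathcal A$ is a finite set of hyperplanes in a specified subspace $U\subseteq\mathbb R^d$. Its closed regions form a fan $\mathcal N(\mathcal A)$. The empty arrangement $\varnothing_U$ has the fan $\{U\}$. For $H\in\mathcal A$, the *deletion* $\mathcal A\setminus H$ is an arrangement in $U$, and the *restriction* $\mathcal A/H=\{H'\cap H:H'\in\mathcal A\setminus H\}$ is an arrangement in $H$.

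A *deletion–restriction invariant* is a map $\psi$ from arrangements to $G$ such that

$$\psi(\mathcal A)=\psi(\mathcal A\setminus H)+\psi(\mathcal A/H)\qquad(H\in\mathcal A),\tag{DR}$$

and whose *initial values* $\psi(\varnothing_U)=g_{\dim U}$ depend only on dimension.

The *Whitney number* $w_k$ is the integer-valued invariant with $w_k(\varnothing_U)=1$ if $\dim U=k$, and $0$ otherwise. It is the absolute value of the coefficient of $t^k$ in the characteristic polynomial [St, Lemma 2.2]. The recursion is also the definition used in [BMS]. By induction on $|\mathcal A|$, every invariant satisfies

$$\psi(\mathcal A)=\sum_{k=0}^d w_k(\mathcal A)\,g_k.\tag{1}$$

So these are exactly the weak deletion–restriction invariants of [BMS], the group spanned by the Whitney numbers.

In [BMS] the recursion starts from one hyperplane in a $k$-dimensional space, with some value $b_k$, instead of from the empty arrangement. This makes no difference: setting $g_0=0$ and $g_k=b_k-g_{k-1}$ extends such an invariant to empty arrangements so that (DR) always holds.

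### Statement

Call $i\in\{1,\dots,d\}$ a **pivot** of a cone $C$ if $C$ meets

$$E_i=\{x\in\mathbb R^d:\ x_1=\dots=x_{i-1}=0,\ x_i>0\}.$$

Let $P(C)$ be the set of pivots of $C$, and let $p(C)=|P(C)|$. We write $\mathbb R^k$ for the span of the first $k$ coordinate vectors.

**Theorem 1.** *Let $G$ be any abelian group.*

**(a)** *If $\varphi$ is a rotation-invariant fan valuation, then for every arrangement $\mathcal A$,*
$$\varphi(\mathcal N(\mathcal A))=\sum_{k=0}^d w_k(\mathcal A)\,g_k,\qquad\text{where } g_k=\varphi(\{\mathbb R^k\}).$$

**(b)** *Conversely, if $\psi$ is a deletion–restriction invariant with initial values $g_0,\dots,g_d$, then*
$$\varphi(\mathcal N)=\sum_{C\in\mathcal N}g_{p(C)}$$
*is a fan valuation, and $\varphi(\mathcal N(\mathcal A))=\psi(\mathcal A)$ for every $\mathcal A$.*

**(c)** *If $G$ is a real vector space, then $\psi$ also extends to a rotation-invariant fan valuation.*

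Parts (a) and (b) are the main theorem of [BMS], Theorem 1.1, with explicit formulas added. Part (c) is the further conclusion that their construction gives.

### Previous proofs

The only earlier proof of the theorem that I know is the one in [BMS].

- For (a), it first shows that every fan valuation is additive over the cones of a fan. This is a double induction using separating hyperplanes (Proposition 2.1). It then deduces (DR).
- For the converse, it uses the spherical intrinsic volumes $v_k$. The nearest-point map of a cone divides space into sums of faces and their normal cones. A generic-point argument gives a valuation identity modulo lower-dimensional cones (Theorem 3.2), which is then integrated. This yields the Klivans–Swartz formula $\sum_{C\in\mathcal N(\mathcal A)}v_k(C)=w_k(\mathcal A)$. The extension is $\sum_k v_kg_k$, which as written requires real scalars to act on $G$.

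The Klivans–Swartz formula has other proofs. They use angle sums of zonotopes [KS], the conic Crofton or kinematic formula together with Zaslavsky's theorem [KVZ, AL], identities for indicator functions [Sch], or the Tits algebra together with the valuation property of $v_k$ [ABM].

The number $w_k(\mathcal A)$ is also known to count regions, classified by a generic flag [Y, Proposition 2.3.2] or by the projection of a generic point [LP, Ka]. In those results the flag or point must be generic for the given arrangement, so no single choice serves for all arrangements.

The recent spherical Hadwiger theorems [Kn, WW, Lo] classify real-valued invariant valuations under regularity assumptions. Theorem 1 makes no such assumptions.

### What is new

- **Part (a) needs no additivity theorem.** The recursion (DR) follows by comparing two instances of (V). The induction giving (1) is the same as in [BMS].
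- **Part (b) uses a new construction.** Its only geometric input is that a segment from $H^+$ to $H^-$ meets $H$. It needs no nearest points, normal cones, general position or integration, and it works in every abelian group.
- **Rotation invariance in the converse is settled.** Part (c) follows from (b) by averaging. Theorem 2, which is not needed for Theorem 1, gives the exact condition for an arbitrary group.

Two ideas have classical models. The identity in Lemma 2(ii) has the same form as the identity for nearest points used in [BMS, Theorem 3.2]. Averaging an intersection condition over rotations is the idea behind Grassmann angles [Gr] and the proofs in [KVZ, AL].

## 2. Proof of Theorem 1

**Lemma 1.** *If a fan valuation satisfies $\varphi(\{U\})=g_{\dim U}$ for all subspaces $U$, then $\varphi(\mathcal N(\mathcal A))=\sum_k w_k(\mathcal A)g_k$ for all $\mathcal A$.*

*Proof.* Let $H\in\mathcal A$, and apply (V) with this $H$ to both $\mathcal N(\mathcal A)$ and $\mathcal N(\mathcal A\setminus H)$. The right-hand sides agree, because intersecting either fan with $H^\pm$ gives the closed regions of $\mathcal A$ that lie in $H^\pm$. On the left-hand sides,
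$$\mathcal N(\mathcal A)\cap H=\varnothing,\qquad \mathcal N(\mathcal A\setminus H)\cap H=\mathcal N(\mathcal A/H).$$
Hence $\mathcal A\mapsto\varphi(\mathcal N(\mathcal A))$ satisfies (DR), and (1) applies. ∎

**Proof of (a).** Any two subspaces of the same dimension differ by a rotation, so Lemma 1 applies. ∎

For a cone $C$ and a hyperplane $H$ of its span, write $C^\pm=C\cap H^\pm$ and $C^0=C\cap H$.

**Lemma 2.**

(i) *Every subspace $U$ has $p(U)=\dim U$.*

(ii) *The sets $P(C^+)$ and $P(C^-)$ are, in some order, $P(C)$ and $P(C^0)$.*

*Proof.* (i) Impose the equations $x_1=0,\dots,x_d=0$ on $U$ one at a time. Since $U=-U$, the dimension drops by one at step $i$ if $i$ is a pivot, and is unchanged otherwise. It ends at $0$.

(ii) If $x\in E_i$ and $y\in E_j$, then all points strictly between them lie in $E_{\min(i,j)}$. So the segment $[x,y]$ lies in $E_i\cup E_j$.

Both $P(C^+)$ and $P(C^-)$ contain $P(C^0)$. Suppose both contain it strictly. Then there are $x\in C^+\cap E_i$ and $y\in C^-\cap E_j$ with $i,j\notin P(C^0)$. The segment $[x,y]$ meets $H$, and so $C^0$ meets $E_i\cup E_j$. This is a contradiction.

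We may therefore assume $P(C^-)=P(C^0)\subseteq P(C^+)$. Then $P(C)=P(C^+)\cup P(C^-)=P(C^+)$. ∎

**Proof of (b).** We check (V) one cone $C\in\mathcal N$ at a time. If $H$ misses $\operatorname{relint}C$, then $C$ contributes $g_{p(C)}$ to each side. Otherwise it contributes $g_{p(C)}+g_{p(C^0)}$ to the left and $g_{p(C^+)}+g_{p(C^-)}$ to the right. These are equal by Lemma 2(ii). So $\varphi$ is a fan valuation.

By Lemma 2(i), $\varphi(\{U\})=g_{\dim U}$. Lemma 1 and (1) now give $\varphi(\mathcal N(\mathcal A))=\psi(\mathcal A)$. ∎

This completes the proof of [BMS, Theorem 1.1].

**Proof of (c).** Let $n_k(\mathcal N)$ be the number of cones of $\mathcal N$ with exactly $k$ pivots. This is the valuation that (b) assigns to $w_k$. Using the Haar probability measure, put

$$m_k(\mathcal N)=\int_{SO(d)}n_k(\rho\mathcal N)\,d\rho.\tag{2}$$

The integrand is bounded. It is Borel because $\{\rho: i\in P(\rho C)\}$ is $\sigma$-compact, being the projection of the $\sigma$-compact set $\{(\rho,x):x\in C,\ \rho x\in E_i\}$.

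Averaging preserves (V), so $m_k$ is a rotation-invariant fan valuation. By Lemma 2(i), $m_k(\{U\})$ is $1$ if $\dim U=k$, and $0$ otherwise. By Lemma 1 and (1), $\sum_k m_kg_k$ extends $\psi$. ∎

## 3. Two complements

### Whitney numbers count regions by pivots

Taking $\psi=w_k$ in (b) gives the following, with no general position assumption.

**Corollary.** *For every arrangement $\mathcal A$, exactly $w_k(\mathcal A)$ closed regions have $k$ pivots.*

For example, the four quadrants of the plane have $2,1,1,0$ pivots, matching the polynomial $t^2+2t+1$.

For the arrangement of a graph on $\{1,\dots,d\}$, the closed regions correspond to acyclic orientations. The region of an orientation is $\{x: x_a\ge x_b\text{ for all arcs }a\to b\}$. If $i$ can be reached from a vertex $j<i$, then $x_i\le x_j$ on the region, so $i$ is not a pivot. Otherwise, the indicator vector of the set of vertices that can reach $i$ (including $i$) shows that $i$ is a pivot.

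Thus the pivots are the least vertices of the source components of the orientation. The corollary therefore specializes to the Greene–Zaslavsky interpretation of the coefficients of the chromatic polynomial [GZ]. Goregaokar [Go] derived that interpretation from nearest-point projections.

### When the extension can be rotation-invariant

For $d\le1$ the rotation group is trivial. For $d\ge2$ the answer depends on divisibility in $G$.

A group $D$ is *divisible* if $nD=D$ for all $n\ge1$. We use one standard fact, due to Baer: a homomorphism from a subgroup of an abelian group into a divisible group extends to the whole group.

**Theorem 2.** *Let $d\geq2$, and let $D$ be the largest divisible subgroup of $G$. A deletion–restriction invariant with initial values $g_0,\dots,g_d$ extends to a rotation-invariant $G$-valued fan valuation if and only if*

$$g_0+g_1\in2G\qquad\text{and}\qquad g_{k+2}-g_k\in D\quad(0\le k\le d-2).$$

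*Proof. Necessity.* Let $\varphi$ be such an extension. Cutting a line at the origin shows that $g_0+g_1$ is twice the value of $\varphi$ on a ray.

Fix $k\le d-2$ and consider the cones $\mathbb R^k+S$, where $S$ lies in the plane spanned by $e_{k+1}$ and $e_{k+2}$. By invariance, $\varphi(\{\mathbb R^k+S\})$ takes a single value $r$ when $S$ is a ray, and a single value $s(\alpha)$ when $S$ is a sector of angle $\alpha\in(0,\pi]$. Cutting a sector, the plane and a line gives

$$s(\alpha+\beta)+r=s(\alpha)+s(\beta)\quad(\alpha+\beta\le\pi),$$
$$g_{k+2}+g_{k+1}=2s(\pi),\qquad g_{k+1}+g_k=2r.$$

So $f(\alpha)=s(\alpha)-r$ is additive, and $f(\alpha)=nf(\alpha/n)$ for all $n\geq 1$. The values of $f$ therefore generate a divisible subgroup. Hence $g_{k+2}-g_k=2f(\pi)\in D$.

*Sufficiency.* Write $g_0+g_1=2a$. Let $\theta(C)$ be $g_0$ if $C$ is a subspace of even dimension, $g_1$ if it is a subspace of odd dimension, and $a$ otherwise.

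Suppose a hyperplane $H$ of the span of $C$ meets $\operatorname{relint}C$. Then $C^\pm$ are not subspaces, $\dim C^0=\dim C-1$, and $\operatorname{relint}C^0=H\cap\operatorname{relint}C$. A cone is a subspace exactly when its relative interior contains $0$. So $C^0$ is a subspace exactly when $C$ is, and in both cases
$$\theta(C)+\theta(C^0)=2a=\theta(C^+)+\theta(C^-).$$
As in (b), $\mathcal N\mapsto\sum_{C\in\mathcal N}\theta(C)$ is a fan valuation.

By hypothesis, $g_k-\theta(\mathbb R^k)\in D$. Extending from $\mathbb Z$, choose group homomorphisms $h_k:\mathbb R\to D$ with $h_k(1)=g_k-\theta(\mathbb R^k)$. With $m_k$ as in (2),
$$\varphi(\mathcal N)=\sum_{C\in\mathcal N}\theta(C)+\sum_{k=0}^d h_k(m_k(\mathcal N))$$
is a rotation-invariant fan valuation with $\varphi(\{U\})=g_{\dim U}$. Lemma 1 and (1) finish the proof. ∎

In terms of the one-hyperplane values $b_k=g_k+g_{k-1}$, the conditions read $b_1\in2G$ and $b_{k+1}-b_k\in D$ for $1\le k<d$. They therefore do not depend on whether empty arrangements are admitted.

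In particular, part (c) holds for every divisible group. It fails for $G=\mathbb Z$ and $\psi=w_0$ when $d\ge2$. So rotation invariance cannot be added to part (b) for general $G$.
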